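\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title[Generic Existence of Finite Energy Foliations]{$C^0$--Generic Existence of Finite Energy Foliations on Contact $3$--Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed contact $3$--manifold we find a $C^0$--open and $C^0$--dense set of contact forms in which every nondegenerate form admits a stable finite energy foliation, for generic $J$. The contact structure need not be fillable or planar. We also show that an exceptional set is unavoidable: every overtwisted contact structure has a nondegenerate contact form with no stable finite energy foliation.
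\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions and main results}

Hofer, Wysocki and Zehnder \cite{HWZ03} proved that every nondegenerate contact form on the tight three-sphere admits a stable finite energy foliation. Wendl \cite[\S1.3]{Wen08} describes a program of Hofer for extending this to other manifolds. One first builds a foliation for a special form on each overtwisted manifold, then deforms that form to a generic one, and finally passes to tight manifolds. The first step is the main result of \cite{Wen08}. This paper concerns the existence statements at which the other two steps are aimed.

Let $(M,\xi)$ be a closed connected $3$--manifold with a positive cooriented contact structure. Any two contact forms for $\xi$ differ by a factor $e^f$, and $\max|f|$ defines the \emph{$C^0$--topology} on the set of such forms.

\begin{thm}\label{thm:exist}
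For every $(M,\xi)$ there is a $C^0$--open and $C^0$--dense set $\uU$ of contact forms such that every nondegenerate $\lambda\in\uU$ admits a stable finite energy foliation, for every generic admissible complex multiplication $J$.
\end{thm}

The word ``generic'' here means that all simple curves are Fredholm regular. In this generality $C^0$ cannot be replaced by $C^2$; see Remark~\ref{rem:anosov}. Our second result shows that on an overtwisted manifold one can never take $\uU$ to be everything.

\begin{thm}\label{thm:nonexist}
If $\xi$ is overtwisted, then it has a nondegenerate contact form $\lambda$ which admits no stable finite energy foliation for any $J$. Moreover, for every $E>0$ there is a $C^2$--neighborhood of $\lambda$ in which no contact form admits a stable finite energy foliation of energy at most $E$.
\end{thm}

Together with \cite{HWZ03} this gives:

\begin{cor}
A contact structure on $S^3$ is tight if and only if each of its nondegenerate contact forms admits a stable finite energy foliation.
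\end{cor}

We now fix the terminology. The Reeb field of $\lambda$ is denoted by $X$. An admissible complex multiplication is a $d\lambda$--compatible complex structure $J$ on $\xi$. It extends to $\RR\times M$ by $J\p_a=X$, where $a$ is the coordinate on $\RR$. The energy of a punctured $J$--holomorphic curve asymptotic to closed orbits is the sum of the periods at its positive ends.

\begin{defn}\label{def:fef}
A \emph{finite energy foliation} for $(\lambda,J)$ is a translation invariant decomposition $\fF$ of $\RR\times M$ into disjoint embedded connected $J$--holomorphic curves, called \emph{leaves}, whose energies are bounded. The supremum of these is the \emph{energy} of $\fF$. We call $\fF$ \emph{stable} if each leaf is a Fredholm regular punctured sphere with nondegenerate asymptotic orbits, and all its neighbors in the moduli space are leaves.
\end{defn}

Since neighboring leaves are disjoint, the leaves of a stable foliation have index at most $2$.

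\begin{remark}\label{rem:def}
This differs from the wording in \cite{Wen08} in two respects. First, we ask that the leaves be spheres. This is automatic in the formulation of stability in \cite{FS}. For nondegenerate $\lambda$ and generic $J$ it is also automatic in that of \cite{Wen08}: by \cite[Prop.~3.2]{HT09} the simple curves with $d(u)=0$ are then dense in their moduli spaces, and \eqref{eq:cN} and \eqref{eq:zd} below force genus zero.

Second, we impose no transverse regularity, and Theorem~\ref{thm:nonexist} needs none. The foliations in Theorem~\ref{thm:exist} are smooth on the dense open set swept out by the index $2$ leaves. We do not claim transverse smoothness along the remaining leaves.
\end{remark}

\subsection{Outline of the proofs}

In \cite{HWZ03} the foliation comes from stretching the neck in $\mathbb{CP}^2$. A general contact manifold lies in no such closed manifold, so we stretch the neck in its own symplectization. Three ingredients make this possible.

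The first is a starting foliation. In \S\ref{sec:surgery} we show that every $(M,\xi)$ has a Reeb flow transverse to a fibration by planar pages, provided some ends of the pages are allowed to be negative.

The second is control of the negative end of the symplectization. As long as there are holomorphic cylinders running from the binding at one end to the binding at the other, the fundamental group of their complement prevents the pages from degenerating. These cylinders survive arbitrary changes of $J$ in a thin shell (\S\ref{sec:spines}). This is the source of $C^0$--openness.

The third is control of multiple covers in the limit, which is needed for stability. It comes from the fact that an essential simple closed curve on a page is not a proper power (\S\ref{sec:stretch}).

For Theorem~\ref{thm:nonexist} we use overtwisted flexibility to embed the suspension of a blown up Anosov map as an invariant piece of a Reeb flow. Typical leaves cannot end in this piece because of the parity of its orbits, and they cannot cross it because they are planar.

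\subsection{Discussion}

Apart from \cite{HWZ03}, the global existence results known to us concern special contact forms or dynamically restricted classes. These include the forms of \cite{Wen08}, Giroux forms of planar open books \cite{Abb,Wen10c}, connected sums \cite{FS}, and systems from celestial mechanics \cite{LS}. For an arbitrary form on a planar contact manifold, Abbas, Cieliebak and Hofer \cite{ACH} deformed the pages and obtained closed orbits, but not a foliation. The two or infinity problem, which motivated the program, has meanwhile been settled by other methods \cite{CDR,CGHHL,LL}, and Birkhoff sections are now known to exist \cite{CGE}. Those results do not give foliations by holomorphic spheres.

Several of our tools are borrowed. Deforming holomorphic pages through a cobordism goes back to \cite{HWZ03,ACH,Wen10d}, and holomorphic cylinders over the binding serve as barriers in \cite{HSW}. Their persistence is in the spirit of braid stability \cite{AM}. Lemma~\ref{lem:tree} adapts the normal Chern number count of \cite{Wen10a}. The stable Hamiltonian structures in \S\ref{sec:setup} are modeled on \cite{Wen10c,CV}. Anosov maps with a hole appear in \cite{Prz,BT}.

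One question remains open. We do not know whether, on an overtwisted manifold, stable foliations exist for a $C^\infty$--dense set of forms. By Theorem~\ref{thm:nonexist} their energies could not be locally bounded. In particular they could not all come from a cobordism argument starting at one fixed foliation.

\section{Punctured holomorphic curves}\label{sec:curves}

We consider finite energy curves with connected domain in $4$--manifolds whose cylindrical ends are modeled on nondegenerate stable Hamiltonian structures. A nonconstant curve in a symplectization is \emph{nontrivial} if it does not cover an orbit cylinder.

Given a trivialization, the Conley--Zehnder index of a closed orbit is $\mu=\alpha_-+\alpha_+$, where $\alpha_-=\lfloor\mu/2\rfloor$ and $\alpha_+=\lceil\mu/2\rceil$. An orbit is \emph{even} if $\mu$ is even, which means that it is positive hyperbolic, and \emph{odd} otherwise. Let $u$ have domain $\dot\Sigma$ of genus $g$, and let $\Gamma_0$ be its set of ends at even orbits. Its index and normal Chern number are
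\begin{align*}
\ind(u)&=2c_1(u)-\chi(\dot\Sigma)+\textstyle\sum_+\mu-\sum_-\mu,\\
c_N(u)&=c_1(u)-\chi(\dot\Sigma)+\textstyle\sum_+\alpha_--\sum_-\alpha_+,
\end{align*}
where $c_1$ is the relative Chern number and the sums run over the positive and negative ends. Hence
\begin{equation}\label{eq:cN}
2c_N(u)=\ind(u)-2+2g+\#\Gamma_0 .
\end{equation}
We use the following standard results.

\smallskip
\noindent(A) \emph{Asymptotics} \cite{HWZ95,Sie08}. Each end is a graph over an orbit cylinder. The difference of two such graphs, lifted to a common cover, is either zero or of the form $e^{\nu s}(e(t)+o(1))$, where $e$ is an eigenfunction of the asymptotic operator with eigenvalue $\nu$. The winding of $e$ is monotone in $\nu$, and each winding number belongs to exactly two eigenvalues, counted with multiplicity. The winding is at most $\alpha_-$ at a positive end and at least $\alpha_+$ at a negative end. It is \emph{extremal} if equality holds. For a nontrivial curve in a symplectization,
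\begin{equation}\label{eq:zd}
c_N(u)=z(u)+d(u).
\end{equation}
Here $z(u)\ge0$ counts the zeros of the component of $du$ normal to $\p_a$ and $X$, and $d(u)\ge0$ is the total amount by which the windings of the ends fail to be extremal.

\smallskip
\noindent(B) \emph{Intersections} \cite{Sie11}. There is a pairing $u*v$ which depends only on the asymptotic orbits and relative homology classes. If the images are distinct, it is the sum of the count of intersection points and a term $\iota_\infty(u,v)\ge0$. The latter measures how far the relative windings of pairs of ends are from their a priori bounds. Likewise, for a simple curve, the sum of the count of singularities and a nonnegative asymptotic term depends only on these data.

\smallskip
\noindent(C) \emph{Transversality.} An immersed curve with $\ind(u)>c_N(u)$ is regular \cite{Wen10b}. If $u$ is embedded with $c_N(u)=0$ and $\ind(u)=2$, its neighbors smoothly foliate a neighborhood of each of its points. For generic $J$ all simple curves in a symplectization are regular \cite{Dra}, so the nontrivial ones have positive index. In a cobordism, a generic perturbation in an open set makes all simple curves through that set regular. Covers of orbit cylinders have nonnegative index \cite[Lemma~1.7]{HT07}.

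\smallskip
\noindent(D) \emph{Compactness} \cite{BEHWZ}. Spheres of bounded energy have subsequences converging to holomorphic buildings, also under neck stretching. The components of such a building form a tree, whose edges are the nodes and breaking orbits. In exact cobordisms and contact symplectizations, every nonconstant component has a positive end. By positivity of intersections, limits of disjoint curves have no isolated intersections, and limits of embedded curves have no isolated double points.

\begin{lemma}\label{lem:cover}
Let $u$ be a punctured sphere which covers a curve $C$ with degree $d$. Suppose that over all ends of $C$ except possibly one, the ends of $u$ map with degree one. Then $\ind(u)\ge d\ind(C)$.
\end{lemma}
\begin{proof}
Let $b$ count the interior branch points, and let $b'=\sum(k-1)$, summed over the degrees $k$ of the ends of $u$. Then $b'\le d-1$. Since $C$ also has genus zero, $b+b'=2d-2$. The inequality $|\mu(\gamma^k)-k\mu(\gamma)|\le k-1$ gives $\ind(u)\ge d\ind(C)+b-b'\ge d\ind(C)$.
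\end{proof}

Call a curve in a symplectization \emph{foliating} if it is a nontrivial simple sphere with $c_N=0$. By \eqref{eq:cN} and \eqref{eq:zd}, such a curve is immersed, has extremal windings, and has index $2-\#\Gamma_0$.

\begin{lemma}\label{lem:tree}
Let spheres with $c_N=0$ converge to a building whose levels lie in contact symplectizations and in cobordisms. Suppose that each nonconstant component in a cobordism has nonnegative index. Then every nontrivial component in a symplectization covers a foliating curve.
\end{lemma}
\begin{proof}
By the definition of $c_N$,
$$
0=\sum_D c_N(D)+\#\{\text{odd breaking orbits}\}+2\,\#\{\text{nodes}\},
$$
where the sum runs over the components, and constant ones have $c_N=-2$. Root the tree at the given component $v$. Group each other component $D$ with the edge leading from it toward $v$.

If $D$ is constant, this edge is a node and the pair contributes $0$. If $D$ is a nontrivial curve in a symplectization, then $c_N(D)\ge0$. In all other cases $\ind(D)\ge0$. Then \eqref{eq:cN} gives $c_N(D)\ge-1$, with equality only if all ends of $D$ are odd, in which case the edge contributes at least $1$. So every pair contributes a nonnegative amount, and $c_N(v)\le0$.

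Thus $z(v)=d(v)=0$. The same holds for the underlying simple curve, because $\alpha_-(\gamma^k)\ge k\alpha_-(\gamma)$ and $\alpha_+(\gamma^k)\le k\alpha_+(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:hidden}
For a foliating curve $C$, only countably many foliating curves $C'\ne C$ of index $2$ have $\iota_\infty(C,C')>0$.
\end{lemma}
\begin{proof}
Let $C'\neq C''$ be close to a given foliating curve. Then $C''$ is the graph of a section of the normal bundle of $C'$. The zeros of this section count positively. Their number, plus the failure of its windings at the ends to be extremal, is $c_N(C')=0$. So corresponding ends of $C'$ and $C''$ have extremal relative winding.

Since all ends of $C$ and $C'$ are extremal, $\iota_\infty(C,C')>0$ means the following. Some end of $C$ and some end of $C'$, lifted to a common cover in one of finitely many ways, have the same winding, and their difference decays faster than any mode with that winding. If this held for both $C'$ and $C''$ with the same choices, the difference between their ends would decay too fast to be extremal. So the curves in question form a locally finite subset of a second countable space.
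\end{proof}

Finally, we need a relative form of generic nondegeneracy.

\begin{lemma}\label{lem:nondeg}
Let $N\subset M$ be a compact codimension zero submanifold which is invariant under the Reeb flow of $\lambda$ and contains no degenerate closed orbit. Then $e^f\lambda$ is nondegenerate for a residual set of smooth functions $f$ vanishing on $N$.
\end{lemma}
\begin{proof}
Such $f$ do not change the flow on $N$. Exhaust $M\setminus N$ by compact sets $K_n$. The condition that all closed orbits of period at most $n$ contained in $K_n$ be nondegenerate is open. It is also dense: take a small perturbation which makes the form nondegenerate, and multiply it by a fixed cutoff function equal to $1$ near $K_n$ and $0$ on $N$. Now intersect over $n$.
\end{proof}

\section{Compactness}

\subsection{The setup}\label{sec:setup}

Write $S^1=\RR/\ZZ$. On a solid torus we use coordinates $(t,\rho,\phi)$, where $t\in S^1$ runs along the core, $\phi\in S^1$ is the polar angle, and $\rho$ is $\pi$ times the squared radius.

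\begin{defn}\label{def:model}
A \emph{model} for $(M,\xi)$ consists of a nondegenerate contact form $\lambda_0$ with Reeb field $X_0$, a link $L=\bigcup L_i$, and a fibration $\Pi:M\setminus L\to S^1$, subject to the following conditions.
\begin{enumerate}
\item $d\Pi(X_0)>0$. The fibers, called \emph{pages}, are connected planar surfaces with at least three ends.
\item Each $L_i$ is the core of a tube on which
$$
\lambda_0=(T_i-\theta_i\rho)\,dt+\rho\,d\phi,\qquad \Pi=m_i\phi,
$$
with $T_i>0$ and $\theta_i$ irrational.
\item Either $m_i=1$ and $0<\theta_i<1$, or $m_i<0$ and $-1<\theta_i<0$. We call $L_i$ \emph{positive} or \emph{negative} accordingly. At least one $L_i$ is negative.
\end{enumerate}
\end{defn}

Models are constructed in \S\ref{sec:surgery}; fix one for now. In the tubes, $X_0=(\p_t+\theta_i\p_\phi)/T_i$. So $L_i$ is the only simple closed orbit in its tube, and $\alpha_-(L_i^k)=\lfloor k\theta_i\rfloor$, $\alpha_+(L_i^k)=\lceil k\theta_i\rceil$. A page has $|m_i|$ ends on $L_i$.

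We first make the pages holomorphic. Let $\Lambda^0=d\Pi$ outside the tubes, and inside them put
$$
\Lambda^0=\chi(\rho)\,d\Pi+(1-\chi(\rho))\,\frac{m_i\theta_i}{T_i}\,\lambda_0,
$$
where $\chi=0$ near the core and $\chi=1$ near the boundary. In each tube this form is invariant under $X_0$ and $\Lambda^0(X_0)$ is a positive constant, so $d\Lambda^0(X_0,\cdot)=0$. Hence $d\lambda_0$ and $\Lambda^\tau=(1-\tau)\Lambda^0+\tau\lambda_0$ form a stable Hamiltonian structure for each $\tau\in[0,1]$, with Reeb field a positive multiple of $X_0$. Choose a $d\lambda_0$--compatible complex structure on $TM/\RR X_0\cong\ker\Lambda^\tau$ which is standard on the meridional disks of the tubes. We obtain translation invariant almost complex structures $J^\tau$ on $W=\RR\times M$. The last one, $J_0:=J^1$, is admissible for $\lambda_0$.

Outside the tubes, the pages at constant height $a$ are $J^0$--holomorphic. Inside,
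$$
J^0\p_t=-\Lambda^0(\p_t)\,\p_a+4\pi\theta_i\rho\,\p_\rho .
$$
So they continue as the maps $(s,t)\mapsto(a(s),t,\rho(s),\phi_0)$ with $\rho'=-4\pi\theta_i\rho$ and $a'=\Lambda^0(\p_t)$. Note that $a'=0$ where $\chi=1$, and $a'\to m_i\theta_i>0$ as $\rho\to0$. Each page thus lifts to an embedded finite energy sphere $P$, with one positive end on each positive $L_i$ and $|m_i|$ negative ends on each negative $L_i$. All ends are simply covered. Their windings relative to $\RR\times L$, to each other, and to the ends of other lifted pages are zero, which is extremal. Therefore
\begin{equation}\label{eq:page}
c_N(P)=0,\qquad \ind(P)=2,\qquad P*P=0,\qquad P*(\RR\times L_i)=0,
\end{equation}
and the singularity count in (B) vanishes for $P$.

An \emph{admissible path} $(J^\tau,Z^\tau)$, $\tau\in[0,2]$, is a continuation of this family of the following kind. For $\tau\le1$ we set $Z^\tau=\RR\times L$. For $\tau\ge1$, the structures $J^\tau$ are compatible with $\omega=d(e^a\lambda_0)$ and equal $J_0$ outside a compact set. The set $Z^\tau$ is a union of disjoint embedded $J^\tau$--holomorphic cylinders $Z_i^\tau$, each with one positive and one negative end on $L_i$, varying continuously with $\tau$.

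A \emph{page curve} is a $J^\tau$--holomorphic curve $u$ such that $(\tau,u)$ lies in the same path component of the parametrized moduli space as the lifted pages. By \eqref{eq:page} and (B), page curves are embedded and disjoint from $Z^\tau$. Two of them with the same $\tau$ are disjoint or equal.

For large $|a|$ the cylinders $Z^\tau$ are graphs over $\RR\times L$. Isotopy extension therefore identifies $W\setminus Z^\tau$ with $\RR\times(M\setminus L)$, in the evident way at both ends. Under this identification:
\begin{equation}\label{eq:pi1}
\parbox{.82\textwidth}{\emph{A page curve is homotopic to the inclusion of a page. In particular it maps $\pi_1(\dot\Sigma)$ isomorphically onto $\ker\Pi_*\subset\pi_1(W\setminus Z^\tau)$.}}
\end{equation}

\subsection{Degenerations of pages}

Let $u_k$ be page curves for data $(J_k,Z_k)$, where $J_k$ either converges or is stretched along a hypersurface. Assume that $Z_k$ converges without breaking at the ends of $W$, so that it is a graph over $\{|a|\ge A\}\times L$ with $A$ independent of $k$. Assume also that $u_k$ converges to a building.

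A nonconstant component is \emph{vertical} if its image lies in the limit of $Z_k$. In the levels which split off at the ends of $W$, this limit is understood to be $\RR\times L$. An end of a component is \emph{outer} if it does not lie in the neck, so that it is asymptotic to an orbit of $X_0$. For large $k$, each component corresponds to a compact subsurface of the domain of $u_k$, bounded by one circle for each of its ends and nodes.

\begin{lemma}\label{lem:whole}
\textup{(a)} Every outer end is asymptotic to some $L_i$, simply covered.

\textup{(b)} Let $D$ be a nonconstant component which is not vertical and has only outer ends. Then the ends of $D$ correspond bijectively to those of $u_k$, with the same signs and orbits. The complement of $D$ in the domain of $u_k$ consists of a once-punctured disk for each end and a disk for each node.
\end{lemma}
\begin{proof}
(a) Let $c$ be the circle belonging to the end. By \eqref{eq:pi1}, $\Pi_*c=0$. Since $\Pi$ has positive degree on every closed orbit in $M\setminus L$, the asymptotic orbit is some cover $L_i^\ell$. If $w$ is the winding of $c$ around $Z_k$, then $m_iw=\Pi_*c=0$. So $c$ is freely homotopic in $M\setminus L$ to the $\ell$th power of a $t$--circle near $L_i$, up to orientation.

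Loops in a page which are freely homotopic in $M\setminus L$ are homotopic in the page after applying a power of the monodromy. The monodromy permutes the ends on $L_i$. Hence $c$ is homotopic in $\dot\Sigma$ to the $\ell$th power of a loop around such an end. As $c$ is simple, $\ell=1$ and $c$ cuts off this end alone.

(b) By positivity of intersections, $D$ is disjoint from the limit of $Z_k$. We have just seen that each end of $D$ has winding zero relative to this limit. By (A), a positive end must therefore have $\lfloor\theta_i\rfloor\ge0$, and a negative end must have $\lceil\theta_i\rceil\le0$. So the sign of the end is that of $L_i$. It follows that $c$, oriented as a boundary component of $D$, is oriented like the corresponding boundary component of the page. Thus the once-punctured disk cut off by $c$ lies outside $D$.

A circle belonging to a node of $D$ is contractible in $W\setminus Z_k$, so it bounds a disk in $\dot\Sigma$ by \eqref{eq:pi1}. This disk does not contain $D$, since exactness forces $D$ to have an end. Finally, every puncture of $u_k$ lies in the complement of $D$, which gives the bijection.
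\end{proof}

We call a component as in (b) a \emph{whole page}. Since pages have at least three ends, a building contains at most one whole page.

\begin{prop}\label{prop:fill}
Along an admissible path, every point of $W\setminus Z^\tau$ lies on a page curve.
\end{prop}
\begin{proof}
We treat the intervals $[0,1]$ and $[1,2]$ in turn. The space of pairs $(\tau,p)$ with $p\notin Z^\tau$ is connected. The subset for which $p$ lies on a page curve is nonempty, and it is open by (C). It remains to see that it is closed.

Let $u_k$ pass through $p_k$, where $(\tau_k,p_k)\to(\tau,p)$ and $p\notin Z^\tau$. The energies are bounded, because the asymptotic orbits are fixed and $d\lambda_0$ and $\omega$ are exact. A limit building has a nonconstant component $D$ through $p$. It is not vertical, so it is a whole page, and all other nonconstant components are vertical.

Those in the punctured disk attached to a positive end of $D$ all lie over one $L_i$. Their total covering multiplicity changes from level to level only at that end of $D$. It is zero at the bottom, hence zero up to and including the level of $D$, and one above it. So these components are orbit cylinders. The same holds at the negative ends. The disks at nodes contain only constant components, as $D$ misses $Z^\tau$. By stability of the building, it consists of $D$ alone. Thus $u_k\to D$ in the moduli space, and $D$ is a page curve.
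\end{proof}

\subsection{Persistence of the cylinders}\label{sec:spines}

Let $\lambda_*=e^f\lambda_0$, where $f$ is constant on a tube $V_i=\{\rho\le\rho_i\}$ around each $L_i$ and is otherwise arbitrary. In the coordinate $s=a-f$ we have $e^a\lambda_0=e^s\lambda_*$. Choose an $\omega$--compatible structure $J_*$ on $W$ such that:
\begin{itemize}
\item it equals $J_0$ outside a compact set;
\item on $\{|s|\le2\}$ it is an admissible structure for $\lambda_*$;
\item on $\RR\times V_i$ it agrees with $J_0$ on $\xi$, and maps $\p_s$ to $h_i(s)X_0$ for a positive function $h_i$.
\end{itemize}
On $\{|s|\le2\}$ and on $\RR\times V_i$, the form $d\lambda_*$ is nonnegative on complex lines.

\begin{prop}\label{prop:spines}
There is $\delta>0$ with the following property. Every $\omega$--compatible structure which equals $J_*$ outside $\{|s|<\delta\}$ is the endpoint of an admissible path, with final cylinders satisfying
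\begin{equation}\label{eq:confined}
Z_i\cap\{|s|>1\}\subset\RR\times V_i .
\end{equation}
A sequence of cylinders satisfying \eqref{eq:confined} does not break at the ends of $W$.
\end{prop}
\begin{proof}
Call a cylinder from $L_i$ to $L_i$ \emph{confined} if it satisfies \eqref{eq:confined}. In a limit of confined cylinders, any level splitting off at an end of $W$ lies in $\RR\times V_i$. Its asymptotic orbits cover $L_i$, and by homology in $V_i$ they have total multiplicity one at the top and at the bottom. Such a level is an orbit cylinder. This proves the last statement.

Fix smaller tubes $V_i'$ in the interior of $V_i$.

\textbf{Claim.} \emph{If $\delta$ is small, every confined cylinder for a structure as in the statement satisfies $Z_i\cap\{|s|\ge3/4\}\subset\RR\times V_i'$.}

Let $T=\int_{L_i}\lambda_*$, and for regular values $\sigma$ put
$$
A(\sigma)=\int_{Z_i\cap\{s=\sigma\}}\lambda_* .
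$$
By Stokes' theorem and confinement, $A$ is nondecreasing on $(\delta,\infty)$ and on $(-\infty,-\delta)$. It tends to $T$ at $\pm\infty$. Since $\omega$ is positive on $Z_i$, the function $e^\sigma A(\sigma)$ is nondecreasing everywhere. Hence
$$
e^{-2\delta}T\le A\le T\ \text{ on }(\delta,\infty),\qquad
T\le A\le e^{2\delta}T\ \text{ on }(-\infty,-\delta).
$$
So the integral of $d\lambda_*$ over $Z_i\cap\{|s|>\delta\}$ is $O(\delta)$, and the area of $Z_i$ in any slab of width one in this region is bounded.

Suppose the claim fails for a sequence $\delta_k\to0$, at points $(s_k,x_k)$ with $|s_k|\ge3/4$ and $x_k\notin V_i'$. Consider the parts of the cylinders in the slabs $|s-s_k|<1/2$. If $s_k$ is unbounded they lie over $V_i$, where $J_*$ is translation invariant for large $|s|$, and we translate them back. By \cite[Prop.~3.3]{Tau}, a subsequence converges to a closed holomorphic subvariety of the slab. It passes through a point over $x=\lim x_k$, and $d\lambda_*$ vanishes on it. It therefore contains the product of the whole interval with the Reeb orbit of $x$. An open part of the slab lies in $\{|s|>1\}$, so this orbit lies in $V_i$. It is not $L_i$, so it is dense in a torus. This is impossible for a closed two-dimensional subvariety, and the claim follows.

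Now join $J_0$ to $J_*$ through compatible structures which equal $J_0$ outside a compact set and keep $\RR\times L$ holomorphic. Then join $J_*$ to the given structure by a path which is constant outside $\{|s|<\delta\}$. Over this second path, consider the space of confined cylinders in the relative homology class of $\RR\times L_i$.

These cylinders are embedded by (B), and disjoint for distinct $i$. They have index $0$ and $c_N=-1$, so they are regular. By the claim, confinement is an open condition. The space is also compact. Indeed, there is no breaking at the ends, and there are no nodes, since each nonconstant component needs a positive end. So the space is a covering of the parameter interval. The sheets through $\RR\times L_i$ give the admissible path.
\end{proof}

\subsection{Stretching the neck}\label{sec:stretch}

Let $\lambda=e^g\lambda_*$ be nondegenerate, with $|g|<\delta$, and let $J$ be admissible for $\lambda$. The hypersurface $\{s=g\}$ lies in the shell $\{|s|<\delta\}$, and $e^s\lambda_*$ restricts to $\lambda$ on it. Stretch the neck along it, using $J$ on the neck and keeping $J_*$ outside the shell. This gives compatible structures $J_k$ which contain longer and longer pieces of $(\RR\times M,J)$. In the limit, $W$ splits into an upper cobordism $W_+$, copies of $(\RR\times M,J)$, and a lower cobordism $W_-$.

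We choose the structure generically in the two parts of the shell on either side of the neck. Then every simple curve in $W_\pm$ with an end in the neck has nonnegative index. Propositions~\ref{prop:spines} and~\ref{prop:fill} provide cylinders $Z_k$ and page curves filling $W\setminus Z_k$. Pass to a subsequence so that $Z_k$ converges.

\begin{prop}\label{prop:neck}
In any limit of page curves $u_k$, every nontrivial component in the neck covers a foliating curve.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:tree} it suffices to show that each nonconstant component $D$ in $W_\pm$ has nonnegative index. Since every nonconstant component has a positive end, each positive end starts an \emph{ascending path} in the tree, which finishes at a positive puncture of the building. Ascending paths from different ends of one component never meet. In particular, each nonconstant component in the limit of $Z_k$ has exactly one positive end. Each cylinder leaves exactly one such component in $W_+$, and that component has a negative end.

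\emph{Components in $W_+$.} Suppose $D$ had no negative end. Then it would not be vertical and would have only outer ends, so it would be a whole page. This is absurd, because pages have negative ends. So $D$ has an end in the neck, and it suffices to show that $D$ is simple.

If not, then by Lemma~\ref{lem:whole}(a) it has two positive ends on the same $L_i$. If all nonconstant components above $W_+$ are vertical, this is impossible, since $u_k$ has at most one positive end on $L_i$. Otherwise there is a whole page $D'$ above $W_+$, and $D$ lies in one of its complementary disks. An ascending path can leave such a disk in at most one way: through a positive puncture, or through a negative end of $D'$. So $D$ has only one positive end, again a contradiction.

\emph{Components in $W_-$.} Let $D$ cover the simple curve $C$. It has an end in the neck, so $\ind(C)\ge0$. The negative ends of $D$ are simply covered by Lemma~\ref{lem:whole}(a). If $C$ has just one positive end, Lemma~\ref{lem:cover} gives $\ind(D)\ge0$.

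Suppose $C$ has several positive ends. Then it is not part of the limit of $Z_k$. It is therefore disjoint from that limit, and each compact subset of $C$ misses $Z_k$ for large $k$. Consider a positive end of $D$ which covers an end of $C$ with degree $\ell$. Its circle $c$ represents an $\ell$th power $x^\ell$ in $\pi_1(W\setminus Z_k)$. Since $\Pi_*c=0$, also $\Pi_*x=0$. By \eqref{eq:pi1}, $c$ is an $\ell$th power in $\pi_1(\dot\Sigma)$.

Ascending paths from two positive ends of $D$ show that there are punctures on both sides of $c$. So $c$ is an essential simple closed curve, and it is not a proper power. Hence $\ell=1$, and Lemma~\ref{lem:cover} applies again.
\end{proof}

\section{The main construction}

\subsection{Models by surgery}\label{sec:surgery}

\begin{prop}\label{prop:model}
Every $(M,\xi)$ has a model.
\end{prop}
\begin{proof}
By \cite[\S1]{DGS}, $(M,\xi)$ is obtained from the tight $S^3$ by contact $(+1)$--surgery on a Legendrian unknot with $\mathrm{tb}=-2$, together with contact $(-1)$--surgery on a Legendrian link $K$. Orient the unknot so that its positive transverse push-off $H$ has self-linking number $-1$. By \cite{Con}, the $(+1)$--surgery is the inadmissible transverse surgery on $H$ with smooth coefficient $-1$. By \cite{Eli93} we may assume, after a contact isotopy, that $H$ is a fiber of the Hopf fibration $h:S^3\to S^2$. Let $\alpha$ be the standard contact form, scaled so that the fibers have period one. Perturb $K$ so that the immersed curve $h(K)$ has only transverse double points.

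\emph{Step 1: planar pages transverse to $K$.} Over a neighborhood of $h(K)$ choose a trivialization of the bundle, that is, an equivariant map $\Pi$ to $S^1$. We may add to $\Pi$ any circle-valued function on the base. Take a function with large positive derivative along both branches at each double point, and let it wind sufficiently often along each remaining arc or circle. Then $d\Pi>0$ along $K$.

Extend the trivialization over $S^2$ with finitely many singularities of degree $\pm1$, none at $h(H)$. Adding cancelling pairs, we arrange that there are at least three and that both signs occur. Near a singular fiber or near $H$, write $\alpha=d\vartheta+\rho\,d\psi$. We may assume that $\Pi=\vartheta\pm\psi$ near the singular fibers and $\Pi=\vartheta$ near $H$. The fibers of $\Pi$ are sections over a punctured sphere, and they are positively transverse to the Reeb field.

\emph{Step 2: surgery on $H$.} Blow up $H$ to the torus $\{\rho=0\}$. Attach the region $-1\le\rho\le0$ with the form $B(\rho)\,d\vartheta+\rho\,d\psi$, where $B=1$ near $0$, $(B/\rho)'<0$ and $B(-1)=-2$. This is a contact form. Its Reeb field is a positive multiple of $\p_\vartheta-B'\p_\psi$, so it is transverse to the fibers of $\Pi=\vartheta$. At $\rho=-1$ the characteristic foliation consists of circles in the direction $\p_\vartheta-2\p_\psi$. Collapse them by a contact cut \cite{Ler}. Since the fiber framing of $H$ is $+1$, this is the inadmissible $(-1)$--surgery.

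\emph{Step 3: surgery on $K$.} Let $\Pi$ have degree $n>0$ on a component of $K$. Near this component let $x\in\RR/n\ZZ$ lift $\Pi$. The characteristic foliations of the pages are nonsingular there. Complete $x$ to coordinates $(x,z)$ on their leaf space, with $z=0$ on $K$. Then
$$
\alpha=e^{G}(dz+y\,dx)
$$
for functions $G$ and $y$, and by the contact condition $(x,y,z)$ are coordinates. The component is $\{y=z=0\}$. Multiplying $z$ by a function of $x$, we arrange that $G=0$ on it. For any $G$, computing $dx\wedge d\alpha$ shows that the Reeb field is positively transverse to the pages exactly when $\p_yG<0$.

Choose small $b,\eta>0$ with $G(x,-b,z)>0>G(x,b,z)$ for $|z|\le3\eta$. On $\{y>0\}$ put $q=1/y$. Let $\Delta$ be an ellipse of area $n+1$ in the $(q,z)$--plane, of fixed shape, centered at $(q_0,0)$ and contained in $\{|z|\le\eta\}$. As $q_0\to\infty$, both $y$ and $-\log(q_0y)$ tend to zero uniformly on $\Delta$. So for large $q_0$ there is a function with negative $y$--derivative which equals $-\log(q_0y)$ over $\Delta$ and equals $G$ for $|y|\ge2b$. Interpolate between it and $G$ by a cutoff function of $z$, and use the result in place of $G$. The Reeb field remains transverse to the pages, and over $\Delta$ the form becomes
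$$
\frac1{q_0}(dx+q\,dz)=\frac1{q_0}(d\vartheta+\rho\,d\psi).
$$
Here $(\rho,\psi)$ are symplectic polar coordinates on $\Delta$, and $\vartheta=x+\kappa(q,z)$ for a smooth function $\kappa$. The Reeb field there is $q_0\p_x$. We may therefore replace $\Pi=x$ by $x+\chi(\rho)\kappa$, with a cutoff function $\chi$, so that $\Pi=\vartheta$ near $\{\rho\le n\}$.

On the torus $\{\rho=n\}$ the characteristic foliation consists of circles in the direction $\p_\psi-n\p_\vartheta$. They have slope $-1$ relative to the contact framing of $K$. Remove $\{\rho<n\}$ and collapse these circles. Translation in $x$ acts freely on the resulting solid torus and preserves its contact structure. The quotient is a disk, and the orbits are Legendrian exactly over the arc $\{y=0\}$. So the universal cover is an invariant neighborhood of a disk with a single dividing arc, which is tight by Giroux's criterion. Hence we have performed contact $(-1)$--surgery; compare \cite[Theorem~3.1]{BE}. Each page has lost $n$ disks, so it is still connected and planar.

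\emph{Step 4: normal form.} We now have a contact form for $(M,\xi)$. Let $L$ consist of the singular fibers and the cores created in Steps 2 and 3. Near each component, the form and $d\Pi$ are invariant under a torus action, and the boundary circles of the pages are longitudes. So in suitable coordinates the form is $F(\rho)\,dt+\rho\,d\phi$ with $F(0)>0$, and $\Pi=m\phi$. The vector field $\p_\phi$ is $\p_\psi$, $\p_\vartheta-2\p_\psi$ or $\p_\psi-n\p_\vartheta$ in the three cases. Thus $m=\pm1$, $1$ or $-n$ respectively.

Transversality to the pages means $mF'<0$. Keeping this inequality and keeping $F'$ bounded, change $F$ on a small interval so that near $0$ it is linear, with irrational slope of absolute value less than one. The contact condition $F-\rho F'>0$ holds throughout the linear interpolation, so by Gray's theorem the contact structure is unchanged up to isotopy. Finally, make the form nondegenerate by a small perturbation outside the tubes, using Lemma~\ref{lem:nondeg}.
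\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

Fix a model. For each $\lambda_*$ as in \S\ref{sec:spines}, Proposition~\ref{prop:spines} gives a number $\delta$, and hence a ball $\{e^g\lambda_*:|g|<\delta\}$. Let $\uU$ be the union of these balls and their images under contactomorphisms. It is $C^0$--open.

To see that it is dense, take any contact form $e^f\lambda_0$. Every vector field on the transverse link $L$ extends to a contact vector field. So after a contactomorphism which reparametrizes $L$, we may assume that $f$ is constant on each $L_i$. Then $f$ is a uniform limit of functions which are constant near each $L_i$.

It remains to construct a foliation for $\lambda$ and $J$ as in \S\ref{sec:stretch}, with $J$ generic. All foliating curves then have index $1$ or $2$.

\emph{Step 1: a dense family of curves.} Identify the middle of the neck of $J_k$ with an increasing portion of $\RR\times M$. Given $p\in\RR\times M$, take page curves through points converging to $p$. A subsequence converges to a building with a nonconstant component through $p$. By Stokes' theorem its energy is at most a constant $E$ independent of $p$. By Proposition~\ref{prop:neck} it covers an orbit cylinder or a foliating curve. The latter is immersed and has no isolated double points, so it is embedded.

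Let $O_1,O_2,\dots$ be a basis of nonempty open sets in $\RR\times M$. We choose curves $C_1,C_2,\dots$ inductively. The following curves together cover a set of measure zero:
\begin{itemize}
\item the orbit cylinders and the simple curves of index $1$;
\item the curves $C_i$ with $i<j$;
\item the countably many curves which Lemma~\ref{lem:hidden} associates to these $C_i$.
\end{itemize}
Pick $p_j\in O_j$ outside this set. Pass to a further subsequence of the $J_k$, and obtain as above an embedded foliating curve $C_j$ of index $2$ through $p_j$.

For $i<j$ the curves $C_i$ and $C_j$ are distinct. They are disjoint, because page curves are embedded and pairwise disjoint or equal. By construction $\iota_\infty(C_i,C_j)=0$. Hence $C_i*C_j=0$.

By (D), spheres of energy at most $E$ have only finitely many possible asymptotics and relative homology classes. Discard the finitely many $C_j$ which are alone in their class. The remaining ones satisfy $C_i*C_j=0$ for all $i$ and $j$, including $i=j$. Let $\cC$ be the set of all their translates. Its members are pairwise disjoint, and their union is dense.

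\emph{Step 2: the closure.} Let $\fF$ consist of all translates of the simple curves underlying nonconstant components of limits of sequences in $\cC$. By density and (D), these curves cover $\RR\times M$, and their energies are at most $E$. By Lemma~\ref{lem:tree} each is an orbit cylinder or a foliating curve. In particular it is an immersed regular sphere.

Since $\cC$ is translation invariant, a cover of each member of $\fF$ is a local limit of members of $\cC$. By positivity of intersections, the members of $\fF$ are embedded and pairwise disjoint. So $\fF$ is a finite energy foliation.

\emph{Step 3: stability.} Orbit cylinders are isolated in the moduli space, and the neighbors of an index $1$ leaf are its translates. Let $D$ be an index $2$ leaf and let $C\in\cC$. By Lemma~\ref{lem:hidden}, some translate $C'\ne D$ of $C$ has $\iota_\infty(D,C')=0$. It is disjoint from $D$, so $D*C=0$.

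Hence every curve $D'$ near $D$ in the moduli space is disjoint from or equal to each member of $\cC$. It follows that $D'$ has no isolated intersection with any leaf. So it coincides with the leaf through any one of its points. \qed

\section{Contact forms without foliations}

\subsection{An obstruction}

\begin{lemma}\label{lem:odd}
Up to translation, only countably many leaves of a stable finite energy foliation have an end at an even orbit.
\end{lemma}
\begin{proof}
There are countably many nondegenerate orbits, so we need only consider nontrivial leaves $u$. These are disjoint from their translates, which implies $z(u)=0$; see \cite[\S1.1]{Wen08}. By \eqref{eq:cN} and \eqref{eq:zd},
$$
2d(u)=\ind(u)-2+\#\Gamma_0\le\#\Gamma_0 .
$$
So if $\Gamma_0\neq\emptyset$, some end at an even orbit has extremal winding. We show that for a given even orbit and sign, at most two leaves up to translation have such an end; compare \cite{Sie11}.

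At an even orbit, the decaying modes of extremal winding form a one-dimensional space. So the end is the graph of $e^{\nu s}(c\,e(t)+o(1))$, with $\nu$ and $e$ fixed and $c\in\RR\setminus\{0\}$. Suppose that two leaves which are not translates have coefficients of the same sign. Translate one so that the coefficients agree. By (A), the difference of the graphs then has nonextremal winding on some distant circle. After a further small translation this is still true on that circle, but the winding at infinity becomes extremal. So the difference has a zero, and two distinct leaves intersect. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:anosov}
It follows that a Reeb flow with only even orbits has no stable foliation. By structural stability, this applies to a $C^2$--neighborhood of the contact form of the geodesic flow on a closed oriented hyperbolic surface. The existence of tight examples without stable foliations is noted in \cite[\S1.3]{Wen08}.
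\end{remark}

Let $N$ be the exterior of the figure-eight knot. It is the mapping torus of a one-holed torus $\Sigma$, with monodromy induced by
$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
$$

\begin{prop}\label{prop:obstruction}
Suppose that $N$ is embedded in $M$, that its interior contains a simple closed Reeb orbit $\gamma$ of period greater than $E$, and that no odd orbit of period at most $E$ meets $N$. Then there is no stable finite energy foliation of energy at most $E$.
\end{prop}
\begin{proof}
Suppose there is one. No leaf is asymptotic to a cover of $\gamma$. Projected nontrivial leaves are embedded and transverse to $X$, so each meets $\gamma$ in finitely many points, all positively. Hence uncountably many of them meet $\gamma$. By Lemma~\ref{lem:odd}, one of these has only odd ends, so its asymptotic orbits miss $N$. Shrink $N$ slightly to make its boundary transverse to this projected leaf. Their intersection is a compact, properly embedded planar surface $S\subset N$ with $S\cdot\gamma>0$.

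The group $H_2(N,\p N)\cong\ZZ$ is generated by $[\Sigma]$. So $[\p S]$ is a nonzero multiple of $[\p\Sigma]$ in $H_1(\p N)$. The components of $\p S$ are disjoint simple curves on a torus, so each is trivial or parallel to $\p\Sigma$. Fill $N$ along $\p\Sigma$ to obtain a closed torus bundle, and cap $\p S$ by disks in the added solid torus. This gives a union of spheres with positive intersection number with $\gamma$. But a torus bundle has $\pi_2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonexist}}

\emph{Step 1: a Reeb flow on $N$.} Obtain $\Sigma$ from $\RR^2/\ZZ^2$ by blowing up the origin to a circle. Near the boundary use the polar angle $\psi$ and $\rho=r^2/2$ as smooth coordinates, so that the area form is $\Omega=d\rho\wedge d\psi$. Let $\bar A$ be the circle diffeomorphism which $A$ induces on rays. In these coordinates $A$ is the map
$$
(\rho,\psi)\longmapsto\big(\rho/\bar A'(\psi),\,\bar A(\psi)\big).
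$$
So it extends to a smooth area-preserving diffeomorphism $\varphi$ of $\Sigma$.

Let $\nu>1$ be the larger eigenvalue of $A$. Interior points of period $n$ have multipliers $\nu^{\pm n}$. The only periodic points on $\p\Sigma$ are the four eigendirections, which are fixed and have multipliers $\nu^{\pm2}$.

Since $\varphi^*-1$ is invertible on $H^1(\Sigma;\RR)$, we can choose a primitive $\beta$ of $\Omega$ with $\varphi^*\beta-\beta=dR$ for a positive function $R$. The contact form $dt+\beta$ on $\Sigma\times\RR$ is invariant under $(x,t)\mapsto(\varphi(x),t-R(x))$. It descends to a contact form $\lambda_N$ on the quotient $N$, whose Reeb flow is a suspension of $\varphi$. This flow is tangent to $\p N$. All its closed orbits are nondegenerate and even, and the interior contains simple ones of arbitrarily large period.

\emph{Step 2: embedding.} Embed $N$ in a ball in $M$, composing with a reflection if necessary so that $\lambda_N$ is positive. Extend $\lambda_N$ to a contact form on a neighborhood. The manifold $N$ retracts to a $2$--complex and $H^2(N;\ZZ)=0$. So any two cooriented plane fields on $N$ are homotopic. Hence $\xi$ is homotopic to a plane field which equals $\ker\lambda_N$ near $N$ and is an overtwisted contact structure near a ball disjoint from $N$.

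By the relative existence theorem \cite[Theorem~1.1]{BEM}, this plane field is homotopic to a contact structure, relative to $N$ and the ball. The result is overtwisted and homotopic to $\xi$, hence isotopic to $\xi$ by \cite{Eli89}. Moving the embedding by this isotopy, we may assume $\xi|_N=\ker\lambda_N$. Extend $\lambda_N$ to a contact form $\lambda$ for $\xi$. By Lemma~\ref{lem:nondeg} we can take $\lambda$ to be nondegenerate.

\emph{Step 3: conclusion.} Fix $E>0$. Choose a simple closed orbit in the interior of $N$ with period greater than $E$. It is hyperbolic, so it persists for all forms $C^2$--close to $\lambda$.

Suppose that forms $\lambda_k\to\lambda$ in $C^2$ had odd orbits of period at most $E$ meeting $N$. A subsequence of these would converge, together with their linearized return maps, to a closed orbit of $\lambda$ meeting $N$. This orbit lies in the invariant set $N$, so it is positive hyperbolic. That is an open condition, and we have a contradiction.

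Thus Proposition~\ref{prop:obstruction} applies to every form in a $C^2$--neighborhood of $\lambda$. Since $E$ was arbitrary, $\lambda$ itself has no stable finite energy foliation. \qed

\end{document}
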